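\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{que}[thm]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Pow}{\mathcal P}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\ws}{weak$^*$}
\renewcommand{\phi}{\varphi}

\title[Mazur without Gelfand--Phillips]{The Mazur Property Without the Gelfand--Phillips Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a separable Banach space, \ws\ convergent sequences of functionals suffice to recognize both the vectors of the space and its relatively compact sets. The first feature is the Mazur property, and the second is the Gelfand--Phillips property. Does the first imply the second? We prove in ZFC that it does not. The counterexample has the form $C(K)$, where $K$ is separable and zero-dimensional, and $K$ may be taken to be a compactification of the natural numbers. It is built from a family of sets that splits every infinite set of integers, although every infinite set carries a sequence of weighted blocks that the family fails to split.
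\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a Banach space. A \ws\ null sequence in $E^*$ can serve as a test in two ways. It tests whether a functional on $E^*$ comes from a vector of $E$, since such a functional must send the sequence to $0$. It also tests whether a bounded subset of $E$ is relatively compact, since the sequence must converge uniformly on such a set. If the tests of the first kind are conclusive, $E$ has the \emph{Mazur property}. If those of the second kind are conclusive, $E$ has the \emph{Gelfand--Phillips property}. Suppose there are enough sequences for the first purpose. Must there be enough for the second?

Separable spaces have both properties and $\ell_\infty$ has neither, while $C[0,\omega_1]$ has only the Gelfand--Phillips property; see \cite{Dr,Ed} for background. The remaining possibility was taken up by Borodulin-Nadzieja and Plebanek \cite{BP}. They proposed a space $C(K)$ with the Mazur property and without the Gelfand--Phillips property, but their construction depends on a set-theoretic hypothesis about generalized densities on $\N$. Related cardinal characteristics were studied further in \cite{BF}. To our knowledge, no example has been obtained in ZFC. We give one here.

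Our construction is related to the work of Brendle, Brian and Hamkins on the subseries number \cite{BBH}. They distinguish between splitting an infinite set and splitting the \emph{mass} of a sequence of weighted finite blocks, which they call almost splitting. They also use the device, from \cite{rr}, of moving a series onto a prescribed infinite set by padding it with zeros. We need none of their theorems, but these two ideas have counterparts in the combinatorics of our example. Padding the harmonic series onto each node of a tree of sets, we obtain a family that splits every infinite set and yet, inside every infinite set, leaves some sequence of weighted blocks unsplit. Splitting the sets will destroy the Gelfand--Phillips property. The unsplit blocks will give the Mazur property.

The plan of keeping densities convergent while destroying convergent sequences of points is that of \cite{BP}. What lets us carry it out in ZFC is a different choice of compact space. We do not take the natural compactification of $\N$ determined by the tree. Instead we attach $\N$ to the full product of spaces associated with the levels of the tree. The Mazur property is tractable for such a product, and the product still contains too few measures to restore the Gelfand--Phillips property.

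\section{Definitions, basic facts, and a summary of results}\label{sec:defs}

Banach spaces are real, compact spaces are Hausdorff, and $\N=\{1,2,\dots\}$. We identify $C(K)^*$ with the space $M(K)$ of signed Radon measures on $K$. We write $A\subseteq^*B$ if $A\setminus B$ is finite, and $A=^*B$ if the symmetric difference $A\triangle B$ is finite.

\begin{df}
Let $E$ be a Banach space.
\begin{itemize}
\item $E$ has the \emph{Mazur property} if every \ws\ sequentially continuous linear functional on $E^*$ is evaluation at a vector of $E$.
\item A bounded set $W\subseteq E$ is \emph{limited} if $\sup_{x\in W}|x_k^*(x)|\to0$ for every \ws\ null sequence $(x_k^*)$ in $E^*$.
\item $E$ has the \emph{Gelfand--Phillips property} if every limited subset of $E$ is relatively norm compact.
\end{itemize}
\end{df}

A \ws\ sequentially continuous linear functional is automatically bounded, because norm null sequences are \ws\ null.

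We begin with a standard class of spaces having the Mazur property. A compact space $S$ has \emph{finite height} if its Cantor--Bendixson derivative $S^{(r)}$ is empty for some finite $r$. This property passes to closed subspaces and to finite products.

\begin{la}\label{la:height}
If $S$ is a compact space of finite height, then $C(S)$ has the Mazur property.
\end{la}

\begin{proof}
First we check that every sequentially closed $F\subseteq S$ is closed. Replacing $S$ by $\overline F$, we may suppose that $F$ is dense. If $F\neq S$, choose $x\in S\setminus F$ of least Cantor--Bendixson rank $r$. Then $r>0$, as $F$ contains all isolated points. Let $U$ be a compact neighborhood of $x$ with $U\cap S^{(r)}=\{x\}$. It contains infinitely many points of rank $r-1$, all of which lie in $F$. An injective sequence of such points has $x$ as its only cluster point, so it converges to $x$. This is a contradiction.

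It follows that sequentially continuous functions on $S$ are continuous. Thus, if $\Phi$ is a \ws\ sequentially continuous linear functional on $M(S)$, then $g(x)=\Phi(\delta_x)$ defines a member of $C(S)$. Every Radon measure on a scattered compact space is purely atomic \cite{Ru}, so the finitely supported measures are norm dense in $M(S)$. Hence $\Phi(\mu)=\int g\,d\mu$ for all $\mu$.
\end{proof}

Our main result is the following.

\begin{thm}\label{thm:main}
There is a separable, zero-dimensional compact space $K$ such that $C(K)$ has the Mazur property but not the Gelfand--Phillips property.
\end{thm}

The proof involves the distributivity number $\h$ and the splitting number $\s$, whose definitions are recalled where they are needed. We refer to \cite{Bl} for the inequalities $\aleph_1\le\h\le\s\le\cc$. The argument has five steps:
\begin{itemize}
\item Section~\ref{sec:tree} builds a tree of subsets of $\N$ of height $\h$.
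\item Section~\ref{sec:random} shows that $\h$ carries no nontrivial measure.
\item Section~\ref{sec:product} deduces that the Mazur property survives products of length $\h$.
\item Section~\ref{sec:limited} defines $K$ and finds a noncompact limited set in $C(K)$.
\item Section~\ref{sec:mazur} proves that $C(K)$ has the Mazur property.
\end{itemize}
No forcing and no hypothesis beyond ZFC is used.

\section{Padded series: a tree of negligible sets}\label{sec:tree}

Here we construct the family of sets described in the introduction. The idea is to write the harmonic series on each node of a base tree, and then to require it to converge on every later node.

\begin{df}
Let $X\subseteq\N$ be infinite, with increasing enumeration $e_X$. Put $w_X(n)=1/j$ if $n=e_X(j)$, and $w_X(n)=0$ if $n\notin X$. A set $Y\subseteq\N$ is \emph{negligible in $X$} if $\sum_{n\in Y}w_X(n)<\infty$. For $k\ge0$, the $k$th \emph{block} of $X$ is
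\[
\{e_X(j):2^k\le j<2^{k+1}\},
\]
and $\mu^X_k$ is the uniform probability measure on this block.
\end{df}

The sets negligible in $X$ form an ideal, which contains every set having finite intersection with $X$.

\begin{la}\label{la:neg}
Let $X\subseteq\N$ be infinite.
\begin{enumerate}
\item Every infinite subset of $X$ has an infinite subset negligible in $X$.
\item If $Y$ is negligible in $X$, then $\mu_k^X(Y)\to0$.
\item If $X\subseteq^*Y$, then $\mu_k^X(Y)\to1$.
\end{enumerate}
\end{la}

\begin{proof}
On the $k$th block we have $2^{-k-1}<w_X\le2^{-k}$. A set meeting each block at most once is therefore negligible, which gives (1). Also $\sum_k\mu_k^X(Y)\le2\sum_{n\in Y}w_X(n)$, which gives (2). For (3), apply (2) to $\N\setminus Y$.
\end{proof}

A family of infinite sets is \emph{almost disjoint} if distinct members have finite intersection. A maximal such family of subsets of $\N$ is \emph{mad}. One mad family \emph{refines} another if each member of the first is almost contained in a member of the second. The \emph{distributivity number} $\h$ is the least size of a collection of mad families with no common mad refinement.

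We use the base matrix theorem of Balcar, Pelant and Simon \cite{BPS} (see also \cite[Section 6]{Bl}): there are mad families $\mathcal H_\alpha$, $\alpha<\h$, such that every infinite subset of $\N$ almost contains a member of some $\mathcal H_\alpha$.

\begin{thm}\label{thm:tree}
There are almost disjoint families $\A_\alpha$, $\alpha<\h$, whose union $\T$ has the following properties.
\begin{enumerate}
\item If $A,B\in\T$, then either $A\subseteq^*B$ or $B$ is negligible in $A$.
\item Every infinite subset of $\N$ almost contains a member of $\T$.
\item Every $A\in\A_\alpha$ almost contains $\cc$ members of $\A_{\alpha+1}$.
\end{enumerate}
\end{thm}

\begin{proof}
By recursion we choose a mad family $\A_\alpha$ refining $\mathcal H_\alpha$ and all the earlier families $\A_\beta$. If $\alpha$ is zero or a limit ordinal, any common refinement will do.

Given $\A_\alpha$, let $\mathcal R$ be a common mad refinement of $\A_\alpha$ and $\mathcal H_{\alpha+1}$. Fix $R\in\mathcal R$, and let $A$ be the member of $\A_\alpha$ almost containing it. By Lemma~\ref{la:neg}(1), some infinite subset of $R$ is negligible in $A$. Take an almost disjoint family of $\cc$ subsets of that set, and extend it to a family that is maximal among almost disjoint families of subsets of $R$ negligible in $A$. By Lemma~\ref{la:neg}(1) again, every infinite subset of $R$ meets some member of this family in an infinite set. Let $\A_{\alpha+1}$ be the union of these families over all $R\in\mathcal R$. It is mad, and it satisfies (3) because each $A\in\A_\alpha$ almost contains a member of $\mathcal R$.

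Each member of $\mathcal H_\alpha$ almost contains a member of its mad refinement $\A_\alpha$, so (2) holds.

For (1), let $A\in\A_\alpha$ and $B\in\A_\beta$. If $\beta\le\alpha$, then either $A\subseteq^*B$ or $A\cap B$ is finite. If $\beta>\alpha$, then $B$ is almost contained in some $B'\in\A_{\alpha+1}$. By construction, $B'$ is either negligible in $A$ or almost contained in a different member of $\A_\alpha$. In both cases $B$ is negligible in $A$.
\end{proof}

We fix these families for the rest of the paper, and call the sets in (3) the \emph{children} of $A$.

By (2) and (3), every infinite set is split by a member of $\T$. Nevertheless, as a battery of tests in the sense of \cite{BBH}, $\T$ fails inside every infinite set. Indeed, if the alternating harmonic series is padded with zeros so as to live on some $A\in\T$, then by (1) its subseries along every member of $\T$ converges.

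\section{Random sets: no measure lives on $\h$}\label{sec:random}

To handle products of length $\h$, we need to know that $\h$ lies below every real-valued measurable cardinal. This is a consequence of known results about such cardinals (see \cite{Fr}). We include a short proof, which combines Fubini's theorem with the fact that a random set splits any given infinite set.

\begin{df}
A cardinal $\kappa$ is \emph{measure-free} if there is no countably additive probability measure on $\Pow(\kappa)$ that vanishes on singletons. A set $S$ \emph{splits} an infinite set $D$ if $D\cap S$ and $D\setminus S$ are both infinite. The \emph{splitting number} $\s$ is the least size of a family such that every infinite subset of $\N$ is split by one of its members.
\end{df}

\begin{la}\label{la:free}
Every cardinal $\kappa\le\s$ is measure-free. In particular, $\h$ is measure-free.
\end{la}

\begin{proof}
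Suppose not. Let $\kappa\le\s$ be the least counterexample, with witnessing measure $\nu$. By minimality, every subset of $\kappa$ of size less than $\kappa$ is null.

Since $\kappa\le\cc$, there is an injection of $\kappa$ into $[0,1]$, and it carries $\nu$ to a Borel measure without atoms. Compose the injection with the distribution function of that measure, and take binary expansions. This gives a map $\xi\mapsto S_\xi$ from $\kappa$ to $\Pow(\N)$ that carries $\nu$ to the coin-tossing measure.

For each $\eta<\kappa$ we have $|\eta|<\s$, so there is an infinite $D_\eta\subseteq\N$ not split by any $S_\xi$ with $\xi<\eta$. Consider
\[
W=\{(\xi,\eta)\in\kappa\times\kappa:S_\xi\text{ splits }D_\eta\}.
\]
Splitting is a Borel relation, so $W$ belongs to the product $\sigma$-algebra $\Pow(\kappa)\otimes\Pow(\kappa)$. For fixed $\eta$, almost every $\xi$ satisfies $(\xi,\eta)\in W$. For fixed $\xi$, only ordinals $\eta\le\xi$ can do so, and these form a null set. This contradicts Fubini's theorem.
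\end{proof}

\section{Averaging: the Mazur property for long products}\label{sec:product}

We now show that the Mazur property passes from finite products to products of measure-free length. Results of this type go back to Mazur \cite{Ma} for functions on products, and to Plebanek \cite{Pl} for functionals on measures on Cantor cubes. We give a complete proof of the version we need.

The idea is to measure how strongly a functional depends on each set of coordinates. An averaging argument shows that this dependence is controlled by a finitely additive measure. That measure is supplied by the following theorem \cite{Ke}.

\begin{la}[Kelley]\label{la:kelley}
Let $\mathcal E$ be a family of subsets of a nonempty set $\Omega$, and let $\delta>0$. Suppose that for every finite sequence $E_1,\dots,E_m$ from $\mathcal E$, with repetitions allowed, some point belongs to at least $\delta m$ of its terms. Then there is a finitely additive probability measure $\nu$ on $\Pow(\Omega)$ with $\nu(E)\ge\delta$ for all $E\in\mathcal E$.
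\end{la}

\begin{thm}\label{thm:product}
Let $\kappa$ be an infinite measure-free cardinal, and let $L=\prod_{\alpha<\kappa}L_\alpha$ be a product of nonempty compact spaces. If $C(\prod_{\alpha\in F}L_\alpha)$ has the Mazur property for every finite $F\subseteq\kappa$, then so does $C(L)$.
\end{thm}

\begin{proof}
Let $\Phi$ be a \ws\ sequentially continuous linear functional on $M(L)$. Fix a point $o\in L$. For $J\subseteq\kappa$, let $r_J:L\to L$ keep the coordinates in $J$ and replace the others by those of $o$. Let $R_J\mu$ be the image of the measure $\mu$ under $r_J$. For $E\subseteq\kappa$, define
\[
\phi(E)=\sup\{\Phi(R_J\mu-R_{J'}\mu):\|\mu\|\le1,\ J\triangle J'\subseteq E\}.
\]
The function $\phi$ is nonnegative, bounded and monotone. It is also subadditive. Indeed, if $J\triangle J'\subseteq E\cup E'$, then $J''=(J'\cap E)\cup(J\setminus E)$ satisfies $J\triangle J''\subseteq E$ and $J''\triangle J'\subseteq E'$.

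We use two observations. First, by the Stone--Weierstrass theorem, a bounded sequence in $M(L)$ is \ws\ null as soon as it tends to $0$ on each continuous function depending on finitely many coordinates. Second, if $f\in C(L)$ depends only on the coordinates in $G$, then
\begin{equation}\label{eq:vanish}
(R_J\mu-R_{J'}\mu)(f)=0\qquad\text{whenever }(J\triangle J')\cap G=\emptyset.
\end{equation}

\medskip
\noindent\emph{Claim 1:} If $E_1\supseteq E_2\supseteq\cdots$ and $\bigcap_nE_n=\emptyset$, then $\phi(E_n)\to0$.

\medskip
\noindent\emph{Proof of claim.}
Otherwise there are $\eps>0$ and measures $\lambda_n=R_{J_n}\mu_n-R_{J'_n}\mu_n$ with $\|\mu_n\|\le1$, $J_n\triangle J_n'\subseteq E_n$ and $\Phi(\lambda_n)>\eps$. Every finite set is disjoint from all but finitely many $E_n$. By \eqref{eq:vanish}, the sequence $(\lambda_n)$ is \ws\ null, a contradiction. \hfill$\Box$

\medskip
\noindent\emph{Claim 2:} For every $\eps>0$ there is a $\delta>0$ such that $\{E:\phi(E)>\eps\}$ satisfies the hypothesis of Lemma~\ref{la:kelley}.

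\medskip
\noindent\emph{Proof of claim.}
Suppose this fails for $\eps$, and let $n\in\N$. Then there are sets $E_1,\dots,E_m$ with $\phi(E_i)>\eps$ such that each $\alpha<\kappa$ lies in fewer than $m/n$ of them. Choose $\mu_i,J_i,J_i'$ witnessing $\phi(E_i)>\eps$, and put
\[
\lambda_n=\frac1m\sum_{i=1}^m(R_{J_i}\mu_i-R_{J'_i}\mu_i).
\]
Then $\|\lambda_n\|\le2$ and $\Phi(\lambda_n)>\eps$. A finite set $G$ meets at most $|G|m/n$ of the sets $E_i$. So if $f$ depends only on the coordinates in $G$, then \eqref{eq:vanish} gives $|\lambda_n(f)|\le2\|f\|\,|G|/n$. Again $(\lambda_n)$ is \ws\ null, a contradiction. \hfill$\Box$

\medskip
\noindent\emph{Claim 3:} For every $\eps>0$ there is a finite $F\subseteq\kappa$ with $\phi(\kappa\setminus F)\le2\eps$.

\medskip
\noindent\emph{Proof of claim.}
By Claim 2 and Lemma~\ref{la:kelley}, there are $\delta>0$ and a finitely additive probability measure $\nu$ on $\Pow(\kappa)$ such that $\nu(E)<\delta$ implies $\phi(E)\le\eps$. Define
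\[
\nu^*(E)=\inf\Big\{\sum_n\nu(E_n):E\subseteq\bigcup_nE_n\Big\}.
\]
This is a finite outer measure. Since $\nu$ is finitely additive on all of $\Pow(\kappa)$, every set satisfies Carath\'eodory's criterion. Thus $\nu^*$ is a countably additive measure on $\Pow(\kappa)$.

The set $D=\{\alpha:\nu^*(\{\alpha\})>0\}$ is countable, and $\nu^*(\kappa\setminus D)=0$ because $\kappa$ is measure-free. So we can cover $\kappa\setminus D$ by sets $E_n$ with $\sum_n\nu(E_n)<\delta$. For every $k$,
\[
\phi(\kappa\setminus D)\le\phi\Big(\bigcup_{n\le k}E_n\Big)+\phi\Big((\kappa\setminus D)\setminus\bigcup_{n\le k}E_n\Big).
\]
The first term on the right is at most $\eps$, and the second tends to $0$ by Claim 1. Hence $\phi(\kappa\setminus D)\le\eps$. Claim 1 also gives a finite $F\subseteq D$ with $\phi(D\setminus F)\le\eps$, and this $F$ works. \hfill$\Box$

\medskip
For $F$ as in Claim 3, taking $J=\kappa$ and $J'=F$ shows that
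\[
\|\Phi-\Phi\circ R_F\|\le2\eps.
\]
The range $L_F$ of $r_F$ is a copy of $\prod_{\alpha\in F}L_\alpha$. By hypothesis, the restriction of $\Phi$ to $M(L_F)$ is given by some $g\in C(L_F)$. Then $\Phi\circ R_F$ is given by $g\circ r_F\in C(L)$. As $\eps$ was arbitrary and $C(L)$ is norm closed in its bidual, $\Phi\in C(L)$.
\end{proof}

\section{Mismatched labels: $C(K)$ is not Gelfand--Phillips}\label{sec:limited}

In this section we define $K$ and show that the characteristic functions of the points of $\N$ form a limited subset of $C(K)$. The argument descends from the proof that $c_0$ is not complemented in the space of an uncountable almost disjoint family \cite{JL}. For earlier spaces $C(K)$ without the Gelfand--Phillips property, see \cite{Sc}.

To make $K$ separable, we attach to each node of the tree a label, which is a subset of a second countable set. The labels are chosen so that no sequence of measures can recover the nodes from them.

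Let $\N'$ be a countably infinite set disjoint from $\N$, and fix an almost disjoint family $\mathcal B$ of $\cc$ subsets of $\N'$. A \emph{matrix} will mean a function $v:\N\times\N'\to\mathbb R$ with $\sum_m|v(n,m)|<\infty$ for every $n$. For $A\subseteq\N$ and $E\subseteq\N'$, put
\[
Y(A,v,E)=\Big\{n\in A:\sum_{m\in E}v(n,m)>\tfrac12\Big\}.
\]

\begin{la}\label{la:labels}
There are injections $\ell_\beta:\A_\beta\to\mathcal B$, $\beta<\h$, with the following property. For every $\alpha<\h$, every $A\in\A_\alpha$ and every matrix $v$, uncountably many children $B$ of $A$ satisfy
\[
B\neq^*Y(A,v,\ell_{\alpha+1}(B)).
\]
\end{la}

\begin{proof}
If $\beta$ is not a successor, let $\ell_\beta$ be any injection. Suppose $\beta=\alpha+1$. List the pairs consisting of a member of $\A_\alpha$ and a matrix as $(A_i,v_i)$, $i<\cc$, with each pair occurring $\cc$ times. Choose distinct sets $E_i\in\mathcal B$, $i<\cc$, leaving $\cc$ members of $\mathcal B$ unused.

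At step $i$, choose a child $B_i$ of $A_i$ that has not been chosen before and satisfies $B_i\neq^*Y(A_i,v_i,E_i)$. This is possible because $A_i$ has $\cc$ children, fewer than $\cc$ have been chosen, and at most one is almost equal to any given set. Put $\ell_\beta(B_i)=E_i$. Finally, map the rest of $\A_\beta$ injectively to the unused members of $\mathcal B$.
\end{proof}

For each $\beta<\h$, the sets $B\cup\ell_\beta(B)$ with $B\in\A_\beta$ form an almost disjoint family on $\N\cup\N'$. Let
\[
K_\beta=\N\cup\N'\cup\{p_B:B\in\A_\beta\}\cup\{\infty\}
\]
be the usual compact space of this family. Its topology is as follows.
\begin{itemize}
\item The points of $\N\cup\N'$ are isolated.
\item The set $\widehat B=B\cup\ell_\beta(B)\cup\{p_B\}$ is clopen. Removing finitely many isolated points from it gives a basic neighborhood of $p_B$.
\item A basic neighborhood of $\infty$ is the complement of the union of finitely many sets $\widehat B$ and a finite subset of $\N\cup\N'$.
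\end{itemize}
The space $K_\beta$ is zero-dimensional and has finite height. Its closed subspace $L_\beta=K_\beta\setminus\N$ is separable, since $\N'\cup\{\infty\}$ is dense in it.

\begin{df}
Let $L=\prod_{\beta<\h}L_\beta$. Identify each $n\in\N$ with the point of $\prod_{\beta<\h}K_\beta$ all of whose coordinates equal $n$, and put
\[
K=L\cup\N\subseteq\prod_{\beta<\h}K_\beta.
\]
Let $\pi_\beta:K\to K_\beta$ denote the coordinate projection.
\end{df}

A point $x$ of the product lies outside $K$ exactly when $x(\alpha)=n\neq x(\beta)$ for some $\alpha,\beta<\h$ and $n\in\N$. This is an open condition, so $K$ is compact and zero-dimensional. For $n\in\N$ we have $\pi_\beta^{-1}(n)=\{n\}$, so $n$ is isolated in $K$. A product of at most $\cc$ separable spaces is separable, so $L$ and $K$ are separable.

We need the following special case of Rosenthal's lemma \cite[p.~82]{Di}.

\begin{la}[Rosenthal]\label{la:ros}
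Let $X\subseteq\N$ be infinite, let $(a_n)_{n\in X}$ be a bounded family in $\ell_1(\N)$, and let $\eps>0$. Then there is an infinite $X'\subseteq X$ such that $\sum_{m\in X'\setminus\{n\}}|a_n(m)|<\eps$ for all $n\in X'$.
\end{la}

\begin{thm}\label{thm:limited}
The set $\{\chi_{\{n\}}:n\in\N\}$ is limited in $C(K)$. Consequently, $C(K)$ does not have the Gelfand--Phillips property.
\end{thm}

\begin{proof}
These functions are at distance $1$ from one another, so the second assertion follows from the first.

Suppose the set is not limited. Then there are $\eps>0$, a \ws\ null sequence of measures, and points $n_k\in\N$ such that the $k$th measure has an atom of absolute value at least $\eps$ at $n_k$. No point can occur infinitely often among the $n_k$. So, after passing to a subsequence, rescaling and reindexing, we obtain an infinite $X\subseteq\N$ and a \ws\ null sequence $(\lambda_n)_{n\in X}$ with $\lambda_n(\{n\})=1$. This sequence is norm bounded. By Lemma~\ref{la:ros}, we may assume that
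\begin{equation}\label{eq:ros}
\sum_{m\in X\setminus\{n\}}|\lambda_n(\{m\})|<\tfrac14\qquad\text{for all }n\in X.
\end{equation}

By Theorem~\ref{thm:tree}(2), there are $\alpha<\h$ and $A\in\A_\alpha$ with $A\subseteq^*X$. Put $\beta=\alpha+1$, and let $\rho_n$ be the image of $\lambda_n$ under $\pi_\beta$. Then $(\rho_n)_{n\in X}$ is \ws\ null in $M(K_\beta)$, and $\rho_n(\{m\})=\lambda_n(\{m\})$ for $m\in\N$. Define a matrix by
\[
v(n,m)=\begin{cases}-\rho_n(\{m\})&\text{if }n\in X,\\0&\text{if }n\notin X.\end{cases}
\]
Altogether, the measures $\rho_n$ have only countably many atoms. Lemma~\ref{la:labels} therefore gives a child $B$ of $A$ such that $\rho_n(\{p_B\})=0$ for all $n\in X$ and
\begin{equation}\label{eq:label}
B\neq^*Y(A,v,\ell_\beta(B)).
\end{equation}

For $n\in X$ we have
\[
\rho_n(\widehat B)=\rho_n(B\setminus X)+\rho_n(B\cap X)-\sum_{m\in\ell_\beta(B)}v(n,m).
\]
The left side tends to $0$ because $\widehat B$ is clopen. So does $\rho_n(B\setminus X)$, because $B\setminus X$ is a finite set of isolated points. By \eqref{eq:ros}, $|\rho_n(B\cap X)-\chi_B(n)|<\frac14$. Hence
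\[
\Big|\sum_{m\in\ell_\beta(B)}v(n,m)-\chi_B(n)\Big|<\tfrac12
\]
for all sufficiently large $n\in X$. Since $B\subseteq^*A\subseteq^*X$, it follows that $B=^*Y(A,v,\ell_\beta(B))$. This contradicts \eqref{eq:label}.
\end{proof}

\section{Weighted blocks: $C(K)$ has the Mazur property}\label{sec:mazur}

It remains to prove the Mazur property. Sections~\ref{sec:random} and~\ref{sec:product} take care of measures on $L$. For the isolated points we use the weighted blocks of Section~\ref{sec:tree}. Since no member of $\T$ splits their mass, they converge to a single point of $L$.

\begin{la}\label{la:blocks}
For every $A\in\T$ there is a point $x_A\in L$ such that $\mu_k^A\to\delta_{x_A}$ in the \ws\ topology of $M(K)$.
\end{la}

\begin{proof}
For $\beta<\h$, at most one $B\in\A_\beta$ almost contains $A$. Put $x_A(\beta)=p_B$ if there is such a $B$, and $x_A(\beta)=\infty$ otherwise.

Let $U$ be a basic neighborhood of $x_A(\beta)$ in $K_\beta$. If $x_A(\beta)=p_B$, then $A\subseteq^*B\subseteq^*U\cap\N$. If $x_A(\beta)=\infty$, then every member of $\A_\beta$ is negligible in $A$ by Theorem~\ref{thm:tree}(1), and so $\N\setminus U$ is negligible in $A$. In either case Lemma~\ref{la:neg} gives
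\[
\mu_k^A(\pi_\beta^{-1}(U))=\mu_k^A(U\cap\N)\to1.
\]
Finite intersections of the sets $\pi_\beta^{-1}(U)$ form a neighborhood base at $x_A$. Thus the probability measures $\mu_k^A$ give every neighborhood of $x_A$ a mass tending to $1$, which proves the lemma.
\end{proof}

\begin{thm}\label{thm:mazur}
$C(K)$ has the Mazur property.
\end{thm}

\begin{proof}
Every finite subproduct of $L$ has finite height. By Lemma~\ref{la:height}, Lemma~\ref{la:free} and Theorem~\ref{thm:product}, $C(L)$ has the Mazur property.

Let $\Phi$ be a \ws\ sequentially continuous linear functional on $M(K)=M(L)\oplus\ell_1(\N)$. Its restriction to $M(L)$ is given by a continuous function on $L$, which we extend to some $g\in C(K)$. Then
\[
\Psi(\mu)=\Phi(\mu)-\int g\,d\mu
\]
is \ws\ sequentially continuous and vanishes on $M(L)$. Put $c_n=\Psi(\delta_n)$ for $n\in\N$.

We claim that $c_n\to0$. If not, there are $\eps>0$ and an infinite $X\subseteq\N$ such that either $c_n\ge\eps$ for all $n\in X$ or $c_n\le-\eps$ for all $n\in X$. Choose $A\in\T$ with $A\subseteq^*X$. For large $k$, the number $\Psi(\mu_k^A)$ is an average of values $c_n$ with $n\in X$, so $|\Psi(\mu_k^A)|\ge\eps$. But Lemma~\ref{la:blocks} gives $\Psi(\mu_k^A)\to\Psi(\delta_{x_A})=0$. This proves the claim.

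It follows that the function $c$ with $c(n)=c_n$ on $\N$ and $c=0$ on $L$ is continuous on $K$. It represents $\Psi$ on $M(L)$, and also on $\ell_1(\N)$ because $\Psi$ is bounded. Hence $\Phi$ is given by $g+c\in C(K)$.
\end{proof}

Theorems~\ref{thm:limited} and~\ref{thm:mazur} together prove Theorem~\ref{thm:main}. Because $K$ is separable, the example can be placed between $c_0$ and $\ell_\infty$.

\begin{cor}
There is a zero-dimensional compactification $K'$ of a countable discrete space such that $C(K')$ has the Mazur property but not the Gelfand--Phillips property.
\end{cor}

\begin{proof}
Let $(d_j)_{j\in\N}$ list a countable dense subset of $K$, with each point occurring infinitely often. Put
\[
K'=(K\times\{0\})\cup\{(d_j,1/j):j\in\N\}\subseteq K\times[0,1].
\]
This space is compact and zero-dimensional, and the points $(d_j,1/j)$ are isolated and form a dense set. The map
\[
f\mapsto\Big(f(\,\cdot\,,0),\ \big(f(d_j,1/j)-f(d_j,0)\big)_{j\in\N}\Big)
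\]
is an isomorphism of $C(K')$ onto $C(K)\oplus c_0$. Both summands have the Mazur property, so their sum does too. A limited subset of $C(K)$ remains limited in the sum, so the Gelfand--Phillips property fails.
\end{proof}

Our example has density $\cc$. No example can have density less than $\s$, since the dual ball would then be \ws\ sequentially compact, and this implies the Gelfand--Phillips property. We do not know what happens between these bounds.

\begin{que}
Is it consistent that some Banach space of density less than $\cc$ has the Mazur property but not the Gelfand--Phillips property?
\end{que}

\end{document}
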